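# How Much Entanglement Enhances the Estimation of a Multiqubit Pauli Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of an $n$-qubit Pauli channel from $N$ uses with separable input states. Up to a logarithmic factor, the smallest worst-case quadratic deviation is $\min\{(5/2)^n/N,\;N^{-\log_{10}4}\}$, even with feedback and collective measurements, whereas entangled pairs give $1/N$. Our scheme also finds all error probabilities to within $\varepsilon$ from the optimal number $O(1/\varepsilon^2)$ of uses, independently of $n$. In the $\ell_q$ norm with $q>1$, entanglement improves the exponent of the error exactly when $q<5.899\ldots$

## I. Introduction

Quantum processors and communication links have grown to a size at which describing their noise is a problem of its own. The Pauli channel is the standard model for this noise, partly because randomized compiling brings general noise into Pauli form [1]. Its parameters are needed to choose codes and decoders, and they have to be inferred from finitely many experiments.

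Fischer, Mack, Cirone and Freyberger [2] found that entanglement helps with this task. For one qubit they showed that Bell pairs give a smaller quadratic deviation than a natural scheme with separable states. The Bell scheme was later proved optimal [3,4], and optimal unentangled designs were worked out for one qubit [5].

Attention then moved to channels on many qubits. Flammia and Wallman [6] reached $\ell_2$ error $\varepsilon$ with about $2^n/\varepsilon^2$ measurements, using no ancillas but entangling the probe qubits with each other. Exponential lower bounds without ancillas are known for estimating every eigenvalue of the channel [7,8] and for the diamond norm [9].

The individual error probabilities behave differently. Flammia and O'Donnell [10] estimated all of them to within $\varepsilon$ from $O(\varepsilon^{-2}\log(n/\varepsilon))$ product states. Their result implies a quadratic deviation of order $N^{-1/2}$ up to logarithms. To our knowledge these remain the best general guarantees for product states when $n$ is large. They leave open whether the logarithm is needed, and where between $N^{-1/2}$ and $N^{-1}$ the optimal quadratic deviation lies.

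Here we answer both questions. Suppose that Alice sends only separable states to Bob. We construct a scheme with quadratic deviation $O(N^{-\alpha})$ for every $n$, where $\alpha=\log_{10}4\approx0.602$. It needs $O(\varepsilon^{-3.33})$ uses for $\ell_2$ error $\varepsilon$, instead of $O(\varepsilon^{-4}\log(n/\varepsilon))$, and it removes the logarithm from the bound of Ref. [10]. We then show that no separable scheme has a better exponent. This turns the comparison of two particular schemes in Ref. [2] into a comparison of the optimal ones, for any number of qubits. The main results are Eqs. (20), (21), (25) and (26).

## II. The Pauli Channel

Let $\sigma_0$ be the identity and $\sigma_1,\sigma_2,\sigma_3$ the Pauli operators. For $x\in\{0,1,2,3\}^n$ put $\sigma_x=\sigma_{x_1}\otimes\cdots\otimes\sigma_{x_n}$. The channel draws an error $x$ from an unknown distribution $p$ and applies it:

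$$C(\rho)=\sum_x p_x\,\sigma_x\rho\,\sigma_x. \tag{1}$$

Let $\chi_a(x)$ be $+1$ if $\sigma_a$ and $\sigma_x$ commute and $-1$ otherwise. Then $C(\sigma_a)=\lambda_a\sigma_a$, where $\lambda_0=1$ and

$$\lambda_a=\sum_x\chi_a(x)p_x,\qquad p_x=4^{-n}\sum_a\chi_a(x)\lambda_a. \tag{2}$$

An estimate $\tilde p$ with transform $\tilde\lambda$ therefore has quadratic deviation

$$\|\tilde p-p\|_2^2=4^{-n}\sum_a(\tilde\lambda_a-\lambda_a)^2. \tag{3}$$

The support of $a$ is the set of positions with $a_k\ne0$, and $|a|$ denotes its size.

A *separable scheme* has $N$ rounds. In each round Alice sends a product state of $n$ qubits, which may depend on a shared classical record. Bob adds the output to a quantum memory of any size. He applies any operation with finitely many outcomes to the memory and appends the outcome to the record. The final record determines $\tilde p$. This covers random choices, mixed separable inputs, feedback and joint measurements on all outputs.

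For $q>1$ the best worst-case error of such schemes is

$$R_q^{\rm sep}(n,N)=\inf_{\rm schemes}\ \sup_p\ \mathbb E\sum_x|\tilde p_x-p_x|^q. \tag{4}$$

The case $q=2$ is the cost function of Ref. [2] with the identity term included. We write $R_q^{\rm ent}$ for the same quantity with unrestricted schemes. Three constants will recur:

$$\gamma=\log_4\tfrac52\approx0.661,\qquad \alpha=\frac1{1+\gamma}=\log_{10}4,\qquad q_*=\frac2{1-\gamma}\approx5.899. \tag{5}$$

Throughout, $N\ge2$, and $X\lesssim Y$ means that $X/Y$ is bounded by a constant depending at most on $q$.

## III. Channel Estimation

*Separable states.* All our upper bounds use the following experiment, which we call a shot. Alice chooses $b\in\{1,2,3\}^n$ and prepares qubit $k$ in the $+1$ eigenstate of $\sigma_{b_k}$. Bob measures $\sigma_{b_k}$ on that qubit and obtains $\chi_{b_k}(x_k)$. In a random shot, $b$ is uniformly distributed.

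Consider the variable that equals $3^{|a|}$ times the product of the outcomes on the support of $a$ if $b$ agrees with $a$ there, and zero otherwise. It has mean $\lambda_a$ and second moment $3^{|a|}$. Averaging over $N$ random shots and using Eq. (3) gives the familiar bound

$$R_2^{\rm sep}(n,N)\le\frac{10^n-1}{4^nN}. \tag{6}$$

This is useless for large $n$. We shall instead estimate only a list of candidate errors, with estimators tailored to the list.

*One qubit.* The result of a shot on one qubit is equivalent to the pair $B\subset\{0,1,2,3\}$ of errors compatible with it. Given the error $x$, a random shot makes $B$ uniform over the three pairs containing $x$. For a probability vector $r=(r_0,\dots,r_3)$ define

$$g_i(B)=r_i\pm\tfrac32\,r(\bar B), \tag{7}$$

where $r(\bar B)$ is the weight of the complement of $B$, and the plus sign applies when $i\in B$.

Over the three pairs containing $x$, the numbers $\pm r(\bar B)$ sum to $2(\delta_{ix}-r_i)$. Their squares sum to $1-2r_x+\|r\|_2^2$. Hence

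$$\mathbb E[g_i|x]=\delta_{ix},\qquad \mathbb E[g_i^2|x]=\tfrac34\left(1-2r_x+\|r\|_2^2\right)+2r_i\delta_{ix}-r_i^2. \tag{8}$$

Uniform $r$ gives the values $1$ and $-1/2$ used in Ref. [10]. Other choices leave the mean unchanged and shift variance between the four labels, as in the method of control variates.

We now show that for every probability vector $u$ there is an $r$ such that, for all $x$ and $i$,

$$\sum_i u_i^\gamma\,\mathbb E[g_i^2|x]\le1, \tag{9}$$

$$|g_i|\le u_i^{-3/5}. \tag{10}$$

Put $w_i=u_i^\gamma/\sum_ju_j^\gamma$ and $D_i=\frac34-w_i$. By Eq. (8), inequality (9) is equivalent to

$$Q(x):=\tfrac34-2r_xD_x+\sum_ir_i^2D_i\le\|w\|_{1/\gamma}. \tag{11}$$

If some $w_i\ge\frac34$, take $r_i=1$. Then $Q(x)\le w_i$ for all $x$, which proves (11). Otherwise all $D_i$ are positive, and we take

$$r_i=\frac H{D_i},\qquad \frac1H=\sum_i\frac1{D_i}.$$

This gives $Q(x)=\frac34-H$ for all $x$.

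To bound this value, let $y_i=4w_i-1\in[-1,2)$, so that $\sum_iy_i=0$. Since $1/D_i=2+y_i+y_i^2/(2-y_i)$, we find

$$Q=\tfrac58(1+v),\qquad v=\frac{T}{5(8+T)},\qquad T=\sum_i\frac{y_i^2}{2-y_i}.$$

Let $Y=\sum_iy_i^2$ and $\mu=\max_iy_i\in[0,2)$. Then $T\le Y/(2-\mu)$. Also $Y\ge4\mu^2/3$, because the $y_i$ sum to zero. Therefore

$$v\le\frac{Y}{5(16-8\mu+4\mu^2/3)}\le\frac{3Y}{80}.$$

With $t=\sqrt{1+y}\le\sqrt3$ we have

$$(1+y)^{3/2}-1-\tfrac32y-\tfrac14y^2=\tfrac14(t-1)^2(1+2t-t^2)\ge0.$$

Using $v\le1/5$ in the first step, we obtain

$$(1+v)^{3/2}\le1+\tfrac53v\le1+\frac Y{16}\le\frac14\sum_i(4w_i)^{3/2}.$$

Thus $1+v$ is at most the power mean of order $3/2$ of the numbers $4w_i$. Since $1/\gamma>3/2$, it is also at most their power mean of order $1/\gamma$, which equals $\frac85\|w\|_{1/\gamma}$. This proves (11).

We turn to (10). Equation (7) gives $|g_i|\le3/2<2^{3/5}$, which settles the case $u_i\le1/2$. By symmetry it remains to bound $g_0$ when $u_0>1/2$. Then $w_0$ and $r_0$ are the largest entries of $w$ and $r$.

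If $r_0=1$, then $g_0$ is $1$ or $-1/2$. So assume $w_0<3/4$. For $\bar B=\{0,i\}$ we have $|g_0|=(r_0+3r_i)/2\le1$. The remaining pairs are all of the type $B=\{0,1\}$. Here $g_0\ge0$, and the bound $r_1\ge\frac43H=r_i(1-\frac43w_i)$ gives

$$g_0-1=\tfrac12(r_2+r_3-2r_1)\le\tfrac23(1-w_0)\max_{i\ne0}r_i. \tag{12}$$

For $i\neq0$ we have $D_0+D_i\ge1/2$ and $D_i\ge D_0$, hence $D_i\ge1/4$. Consequently

$$\frac1{r_i}=\sum_j\frac{D_i}{D_j}\ge\frac2{3-4w_0}+\frac23\ge\frac{4w_0^2}{1-w_0}.$$

The last step is equivalent to $12w_0^3-7w_0^2-5w_0+3\ge0$. This holds because $125$ times the left side equals $(5w_0-3)^2(60w_0+37)+42-55w_0$. On the other hand,

$$z:=\frac{1-u_0}{u_0}=\sum_{i\ne0}\Big(\frac{w_i}{w_0}\Big)^{1/\gamma}\ge\sum_{i\ne0}\frac{w_i^2}{w_0^2}\ge\frac{(1-w_0)^2}{3w_0^2}.$$

Inserting both bounds into (12) yields $g_0\le1+z/2$. As $z<1$, concavity gives $1+z/2\le(1+z)^{3/5}=u_0^{-3/5}$. This proves (10).

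*A list of errors.* Let $A$ be any set of $m\ge1$ error strings. There are functions $f_a$ of a random shot, one for each $a\in A$, such that for every error $x$, whether in $A$ or not,

$$\mathbb E[f_a|x]=\delta_{ax},\qquad\sum_{a\in A}\mathbb E[f_a^2|x]\le m^\gamma,\qquad|f_a|\le m^{3/5}. \tag{13}$$

The proof is by induction on $n$, starting from $f=1$ for $n=0$. Let $A^{(i)}$ be the set of suffixes $a'$ with $(i,a')\in A$. Choose the $g_i$ for the vector $u_i=|A^{(i)}|/m$, and define

$$f_{(i,a')}=g_i(B_1)\,f^{(i)}_{a'}(B_2,\dots,B_n),$$

where the $f^{(i)}_{a'}$ are the functions for the list $A^{(i)}$. The two factors are independent given $x$, so their means multiply. The sum of the second moments is at most $\sum_i\mathbb E[g_i^2|x_1](u_im)^\gamma$, which is at most $m^\gamma$ by (9). Finally, (10) gives $|f_a|\le u_i^{-3/5}(u_im)^{3/5}=m^{3/5}$.

Working along a tree of prefixes is common in population recovery [10,11]. The gain here comes from letting $r$ depend on the sizes of the subtrees. With uniform $r$, the list of all single-qubit errors would have total second moment $m/2$ at $x=0$.

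Equation (13) controls only the total variance, so Bob must detect from the data which candidates are noisy. For this we use a standard self-normalized bound [12]. Take $L$ independent copies of a variable $f$ with $|f|\le\sqrt{\theta L}$. Let $\bar f$ and $V$ be the sample means of $f$ and $f^2$, and put $\Delta=\sqrt{\theta/L}$.

For $\nu=\pm1/(2\sqrt{\theta L})$ we have $|\nu f|\le1/2$, and hence $e^{\nu f-\nu^2f^2}\le1+\nu f$. It follows that $\mathbb E\exp[\nu L(\bar f-\mathbb Ef)-\nu^2LV]\le1$. Markov's inequality, together with $2e^{1/4}<3$, gives

$$\Pr\big[\,|\bar f-\mathbb Ef|\ge t,\ V\le\theta\,\big]\le3e^{-t/(2\Delta)}. \tag{14}$$

*The full scheme.* Let $s=2^\ell$ be the power of two with $s\le N^\alpha<2s$, and let $J=4\ell+4$.

Alice first makes $\lfloor N/4\rfloor$ shots with $b=(1,\dots,1)$ and as many with $b=(3,\dots,3)$. An outcome string of the first kind and one of the second kind are jointly compatible with exactly one error. Bob collects the errors obtained from all such combinations in a list $A_J$. Then

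$$|A_J|\le N^2\le2^J,\qquad\Pr[a\notin A_J]\le2(1-p_a)^{\lfloor N/4\rfloor}. \tag{15}$$

For $0\le j\le J$, Alice also makes a separate batch of

$$L_j=\left\lfloor\frac N{8(1+d_j)^2}\right\rfloor,\qquad d_j=\min\{j,|j-\ell|\},$$

random shots. These use at most $N/2$ rounds, since $\sum_j(1+d_j)^{-2}<4$. We may assume that all $L_j\ge1$. This excludes only finitely many $N$, for which $\tilde p=0$ satisfies the bounds below. Define

$$m_j=\begin{cases}2^j,&j\le\ell,\\ \lceil s\,2^{(j-\ell)/60}\rceil,&j>\ell,\end{cases}\qquad \theta_j=\max\Big\{4m_j^{\gamma-1},\ \frac{m_j^{6/5}}{L_j}\Big\},$$

and put $\Delta_j=\sqrt{\theta_j/L_j}$ and $\tau_j=2\Delta_j(j-\ell)_+$, where $t_+=\max\{t,0\}$.

Bob processes the batches in the order $j=J,\dots,0$. At stage $j$ he splits $A_j$ into groups of size $m_j$, with at most one smaller group. He builds the functions (13) for each group and computes their sample means $\bar f_a$ and sample second moments $V_a$ on batch $j$. Then he treats each $a\in A_j$ as follows.

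- If $V_a>\theta_j$, he passes $a$ on to the list $A_{j-1}$.
- Otherwise he fixes the estimate by soft thresholding [13], $\tilde p_a=(\bar f_a-\tau_j)_+$.

Nothing is passed on at stage $0$, where $|f_a|\le1$ and $\theta_0=4$. Strings outside $A_J$ receive the estimate $0$. All settings can be chosen in advance, and the computation is polynomial in $n$ and $N$.

We first bound the sizes of the lists. Batch $j$ is independent of $A_j$, so Markov's inequality and (13) give

$$\mathbb E|A_{j-1}|\le\Big(\frac{\mathbb E|A_j|}{m_j}+1\Big)\frac{m_j^\gamma}{\theta_j}\le\frac{\mathbb E|A_j|+m_j}4.$$

Since $m_j\le2^j$, downward induction from (15) shows that

$$\mathbb E|A_j|\le2^j. \tag{16}$$

Next we bound the noise levels. We have $m_j\lesssim s^{21/20}$ and $\frac{21}{20}\alpha(\frac{11}5-\gamma)<0.98$. Hence $m_j^{11/5-\gamma}\lesssim N/(\ln N)^2\lesssim L_j$, which means that $\theta_j\lesssim m_j^{\gamma-1}$. Therefore

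$$\Delta_j\lesssim(1+d_j)\,m_j^{-1/q_*}N^{-1/2},\qquad\text{where}\quad N^{-1/2}\le s^{1/q_*-1}. \tag{17}$$

For $j=\ell+i$ with $i\ge1$, this gives $\Delta_j\lesssim(1+i)\,2^{-i/(60q_*)}/s$. Thus $\Delta_j\lesssim1/s$ for $j>\ell$, and $\tau_j\lesssim1/s$ for all $j$.

If the estimate of $a$ is fixed at stage $j$, then

$$|\tilde p_a-p_a|\le\min\{p_a,2\tau_j\}+\big(|\bar f_a-p_a|-\tau_j\big)_+. \tag{18}$$

Because $\sum_ap_a=1$, the $q$th powers of the first term sum to $O(s^{1-q})$. By (15), the strings missing from $A_J$ contribute $O(N^{1-q})$ on average, which is no larger.

For the second term we apply (14) conditionally on $A_j$. This is allowed because $|f_a|\le m_j^{3/5}\le\sqrt{\theta_jL_j}$. Integrating the tail gives

$$\mathbb E\Big[\big(|\bar f_a-p_a|-\tau_j\big)_+^q\,\mathbf 1_{V_a\le\theta_j}\,\Big|\,A_j\Big]\le3\,\Gamma(q+1)(2\Delta_j)^qe^{-(j-\ell)_+}.$$

By (16), the stages $j>\ell$ together contribute at most a constant times $s^{1-q}\sum_{i\ge1}(2/e)^i$. For the other stages we insert (16) and (17) and arrive at

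$$\mathbb E\|\tilde p-p\|_q^q\lesssim s^{1-q}+N^{-q/2}\sum_{j=0}^\ell(1+d_j)^q\,2^{j(1-q/q_*)}. \tag{19}$$

For $q<q_*$ we use $d_j\le\ell-j$. The sum is then $O(s^{1-q/q_*})$, so by (17) the second term is $O(s^{1-q})$. For $q>q_*$ we use $d_j\le j$, and the sum is bounded. Moreover, $\alpha(q-1)\ge q/2$ exactly when $q\ge q_*$. Hence a single scheme achieves, for every $n$,

$$R_q^{\rm sep}(n,N)\lesssim\begin{cases}N^{-\alpha(q-1)},&1<q<q_*,\\ N^{-q/2}(\ln N)^{q+1},&q=q_*,\\ N^{-q/2},&q>q_*.\end{cases} \tag{20}$$

In particular, $\mathbb E\|\tilde p-p\|_\infty^6\le\mathbb E\|\tilde p-p\|_6^6\lesssim N^{-3}$. So $O(\varepsilon^{-2})$ uses give $\|\tilde p-p\|_\infty\le\varepsilon$ with probability at least $3/4$. Bob can take the coordinatewise median of $O(\ln(1/\delta))$ independent runs, which is accurate whenever a majority of the runs is. For $\delta<1/2$ we conclude that

$$N=O\big(\varepsilon^{-2}\ln(1/\delta)\big)\quad\text{uses suffice for}\quad\Pr\big[\|\tilde p-p\|_\infty>\varepsilon\big]\le\delta. \tag{21}$$

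This matches the cost of estimating the bias of one coin and is therefore optimal. The corresponding bound in Ref. [10] has $\ln(n/\varepsilon\delta)$ in place of $\ln(1/\delta)$.

*A bound on all separable schemes.* We combine the Fisher information, as used for Pauli channels in Refs. [3,8], with a prior concentrated on eigenvalues of high weight. The role of such weights, and the number $10^n$, are known from state tomography with single-qubit measurements [14].

Fix $0<\eta<1$. Let $G$ be the set of channels with $|4^np_x-1|<\eta$ for all $x$. On $G$ every output lies between $1-\eta$ and $1+\eta$ times the maximally mixed state. The probability of each final record is thus a polynomial in $\lambda$ that is either zero or positive throughout $G$. For $a\neq0$, let $F_a(\lambda)$ be the Fisher information of the record about $\lambda_a$.

Consider two states $\omega$ and $\omega'=\omega-X$ whose eigenvalues are at least $\kappa>0$, and put $\omega_t=\omega'+tX$. The relative entropy $S(\omega_t\|\omega')$ and its first derivative vanish at $t=0$. Its second derivative is

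$$\int_0^\infty\mathrm{tr}\big[X(\omega_t+\xi)^{-1}X(\omega_t+\xi)^{-1}\big]\,d\xi\le\frac{\mathrm{tr}X^2}\kappa.$$

Hence $S(\omega\|\omega')\le\mathrm{tr}X^2/2\kappa$. Now let $C,C'\in G$ differ only in $\lambda_a$, by an amount $\zeta$. Then $X=\pm\zeta2^{-n}\mathrm{tr}(\sigma_a\rho)\sigma_a$ and $\kappa=(1-\eta)2^{-n}$, so

$$S\big(C(\rho)\|C'(\rho)\big)\le\frac{\zeta^2\,[\mathrm{tr}(\sigma_a\rho)]^2}{2(1-\eta)}.$$

We follow the relative entropy of record and memory under $C$ and $C'$, as in Ref. [15]. For each value of the record, a new output enters as a tensor factor. The relative entropy therefore grows by the average of $S(C(\rho)\|C'(\rho))$ over the records produced under $C$. Bob's operations cannot increase it. For the final records it equals $\zeta^2F_a/2+o(\zeta^2)$. Letting $\zeta\to0$ gives

$$F_a(\lambda)\le\frac1{1-\eta}\sum_{t=1}^N\mathbb E_\lambda\big[\mathrm{tr}(\sigma_a\rho_t)\big]^2,$$

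where $\rho_t$ is the input in round $t$.

For a product state, the sum of $[\mathrm{tr}(\sigma_a\rho)]^2$ over all $a$ with a given support $U$ is a product of squared lengths of Bloch vectors. It is at most $1$. For every nonempty $U$ we obtain

$$\sum_{a:\ \mathrm{supp}\,a=U}F_a(\lambda)\le\frac N{1-\eta}. \tag{22}$$

Now draw the $\lambda_a$, $a\ne0$, independently with densities $h_a^{-1}\cos^2(\pi\lambda_a/2h_a)$ on $[-h_a,h_a]$, where

$$h_a^2=\frac{\eta^3}{24n}\,\frac{3^{|a|}}{10^n}.$$

Then $\sum_ah_a^2\le\eta^3/24n$ and $h_a\le\eta/2$. Not every draw is a channel, so we count the error only on $G$.

Let $G_a$ be the event that $|\sum_{a'\ne0,a}\chi_{a'}(x)\lambda_{a'}|<\eta/2$ for all $x$. It does not involve $\lambda_a$, and it implies $\lambda\in G$ for every value of $\lambda_a$ in its range. Hoeffding's inequality shows that $G_a$ fails with probability at most $2\cdot4^ne^{-3n/\eta}\le\eta$.

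The van Trees inequality [16] states that the mean squared error of any estimator, averaged over a prior of this form, is at least $1/(\mathbb EF_a+\pi^2/h_a^2)$. We apply it to $\lambda_a$ with the other eigenvalues fixed in $G_a$. Averaging over them with the Cauchy–Schwarz inequality gives

$$\mathbb E\big[\mathbf 1_G(\tilde\lambda_a-\lambda_a)^2\big]\ge\frac{(1-\eta)^2}{\mathbb E[\mathbf 1_GF_a]+\pi^2/h_a^2}. \tag{23}$$

There are $3^{|U|}$ strings with support $U$. By (22), their denominators sum to at most $N/(1-\eta)+240\,n10^n/\eta^3$. The sum of the reciprocals is at least $9^{|U|}$ divided by this number. Since $\sum_{U\ne\emptyset}9^{|U|}=10^n-1$, Eq. (3) yields

$$\sup_{p\in G}\mathbb E\|\tilde p-p\|_2^2\ge\frac{(1-\eta)^3\,(10^n-1)}{4^n\,\big(N+240\,n10^n/\eta^3\big)} \tag{24}$$

for every separable scheme.

For large $n$ we apply this to channels that act only on the first few qubits. Bob could prepare the other qubits himself from the record, so $R_q^{\rm sep}$ is nondecreasing in $n$. For $N\ge10$, let $n'$ be the largest integer with $n'10^{n'}\le N$. Then $N/\ln N\lesssim10^{n'}\le N$. For $N<10$ take $n'=1$.

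We use (24) with $\eta=1/2$ on $\min\{n,n'\}$ qubits and note that $5/2=10^{1-\alpha}$. Together with (6) and (20), this shows that for all $n$ and $N$,

$$\min\Big\{\frac{(5/2)^n}N,\ \frac{N^{-\alpha}}{(\ln N)^{1-\alpha}}\Big\}\ \lesssim\ R_2^{\rm sep}(n,N)\ \lesssim\ \min\Big\{\frac{(5/2)^n}N,\ N^{-\alpha}\Big\}. \tag{25}$$

The same channels limit the other norms. On $n'$ qubits, the right side of (24) is at least a constant times $4^{-n'}/\ln N$. For $q\ge2$ we use

$$\|\tilde p-p\|_q^q\ge4^{n'(1-q/2)}\|\tilde p-p\|_2^q$$

and Jensen's inequality. For $q<2$ we first clip the estimates to the interval $[\frac12,\frac32]\cdot4^{-n'}$, which does not increase any error on $G$. Afterwards $\|\tilde p-p\|_q^q\ge4^{n'(2-q)}\|\tilde p-p\|_2^2$. Since $4^{n'}\lesssim N^\alpha$, both cases give

$$R_q^{\rm sep}(n,N)\gtrsim\frac{N^{-\alpha(q-1)}}{(\ln N)^{\max\{1,q/2\}}}\qquad\text{for } n\ge\log_{10}N. \tag{26}$$

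For $q\ge2$, the same argument on one qubit gives $R_q^{\rm sep}\gtrsim N^{-q/2}$. Thus the exponents in (20) are optimal for every $q>1$.

*Entangled pairs.* In the scheme of Ref. [2], applied to each qubit, Alice sends halves of $n$ Bell pairs and Bob measures in the Bell basis. Each use then reveals the error $x$. Conversely, a sample of $x$ is enough to simulate one use, so no scheme does better [4].

The problem is therefore the classical one of estimating a distribution on $4^n$ points from $N$ samples. Its minimax quadratic error is [17]

$$R_2^{\rm ent}(n,N)=\frac{1-4^{-n}}{(\sqrt N+1)^2}. \tag{27}$$

For large $n$ its optimal $\ell_q$ error is of order $N^{-\min\{1/2,\,1-1/q\}}$ [4].

We can now compare the optimal schemes at equal numbers of channel uses. By (25) and (27), the enhancement $\mathcal E=R_2^{\rm sep}/R_2^{\rm ent}$ satisfies

$$\min\big\{(5/2)^n,\ (N/\ln N)^{1-\alpha}\big\}\lesssim\mathcal E\lesssim\min\big\{(5/2)^n,\ N^{1-\alpha}\big\}. \tag{28}$$

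It grows roughly like $N^{0.398}$ until $N$ is about $10^n$, and then saturates. If $N/(n10^n)\to\infty$, we may let $\eta\to0$ slowly in (24). The lower bound then meets (6), and

$$\mathcal E=(1+o(1))\,\frac{10^n-1}{4^n-1}. \tag{29}$$

For one qubit the limit is $3$. Counting qubits instead of channel uses, as is also done in Ref. [2], halves the enhancement.

In the $\ell_q$ norm and for large $n$, Eqs. (20) and (26) show that the best separable error is $N^{-\min\{1/2,\,\alpha(1-1/q)\}}$ up to logarithmic factors. Entanglement therefore improves the exponent for $1<q<q_*$. For $q>q_*$, including $q=\infty$, it gains at most a constant factor.

## IV. Conclusion

We have determined the optimal error exponent for estimating a multiqubit Pauli channel with separable states, in every $\ell_q$ norm with $q>1$. For the quadratic deviation it is $\log_{10}4$, strictly between the previously known value $1/2$ and the value $1$ reached with Bell pairs. For the largest single error, product states perform as well as Bell pairs up to a constant. The upper bounds need only fixed single-qubit settings, while the lower bounds allow feedback and collective measurements.

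A factor $(\ln N)^{0.398}$ remains between the two sides of Eq. (25), and logarithmic factors also remain for the other $q\le q_*$. The constants in Eq. (20) are large and have not been optimized, and preparation and measurement were assumed ideal. The lower bounds do not cover schemes that entangle the probe qubits with each other or send an unmeasured output through the channel again.
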